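\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=25mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=0.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathfrak w}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[Matrix factors from a trace identity]{Matrix Factors at Nonzero $p$-Characters from a Trace Identity}
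\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect restricted Lie algebra acts by operators of trace zero. The trace
of the relation $x^p-x^{[p]}=\chi(x)^p$ therefore shows that $p$ divides the
dimension of every finite-dimensional module with nonzero $p$-character.
This gives a short proof of Ma's theorem that, in Cartan type, the reduced
enveloping algebra at a nonzero character is a nontrivial matrix algebra
over a symmetric corner from which the extensions can be read off. The proof
has no cases and applies to every perfect restricted Lie algebra in every
positive characteristic. For the Witt algebra at even height
$2\le h\le p-3$, one degree estimate gives Ma's self-extension dimension
$\min\{p-h-2,h+2\}$ for all $p$ and $h$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
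and Lie algebras and modules are finite-dimensional. The reduced enveloping
algebra of a restricted Lie algebra $\g$ at $\chi\in\g^*$ is
\[
 u_\chi(\g)=U(\g)/\bigl(x^p-x^{[p]}-\chi(x)^p1:x\in\g\bigr).
\]
We call $\g$ perfect if $\g=[\g,\g]$. A finite-dimensional algebra is
symmetric if it has a symmetrizing functional, that is, a linear form $\tau$
for which the pairing $\tau(ab)$ is symmetric and nondegenerate.

Problem~4 of Benkart and Feldvoss \cite{BF} concerns the $\Ext^1$ groups of
the restricted simple Cartan-type Lie algebras
\begin{equation}\label{eq:families}
 W(n),\qquad S(n)^{(1)}\ (n\ge3),\qquad H(2m)^{(2)},\qquad
 K(2m+1;\mathbf1)^{(1)}\ (m\ge1).
\end{equation}
For $p\ge5$ and $\chi\ne0$, Ma \cite[Theorems~1.1 and~13.1]{Ma} expressed
these groups through a symmetric corner of $u_\chi(\g)$. The algebras
\eqref{eq:families} are simple, hence perfect, so Ma's theorem is contained
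in the following one.

\begin{theorem}\label{thm:main}
Let $\g$ be a perfect restricted Lie algebra and let $0\ne\chi\in\g^*$. Let
$p^r$ be the largest power of $p$ that divides the dimensions of all simple
$u_\chi(\g)$-modules. Then
\[
 r\ge1,\qquad u_\chi(\g)\cong\Mat_{p^r}(C),
\]
for a symmetric algebra $C$ with no unital subalgebra isomorphic to
$\Mat_p(k)$. Let $J$ be the radical of $C$ and $\tau$ a symmetrizing
functional. Let $S_\alpha\cong\Mat_{n_\alpha}(k)$ be the simple factors of
$S=C/J$, with identities $z_\alpha$ and simple modules $L_\alpha$.
\begin{enumerate}
\item Central-socle traces recover $J$ and the $S_\alpha$. For generic
$s_0,s_1\in Z(C)\cap\Soc(C)$, the form $\tau(xys_0)$ has radical $J$, and
the $S_\alpha$ are the nonzero radicals of the forms
$\tau(xy(s_1-\lambda s_0))$ on $S$, as $\lambda$ runs through $k$.
\item The relative bar resolution computes $\Ext_C^q(L_\alpha,L_\beta)$ for
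all $q\ge0$, and
\begin{equation}\label{eq:ext1}
 \dim\Ext^1_C(L_\alpha,L_\beta)
 =\dim\Hom_{S_\beta-S_\alpha}
 \bigl(L_\beta\otimes L_\alpha^*,\ z_\beta(J/J^2)z_\alpha\bigr).
\end{equation}
\item The matrix entries of the elements of a basis of $\g$ generate $C$.
Morita equivalence carries the radical, simple factors, simple modules and
extension groups of $C$ to those of $u_\chi(\g)$.
\end{enumerate}
\end{theorem}

The long part of Ma's proof, which is the only earlier proof known to us, is
the inequality $r\ge1$. It occupies \cite[Sections~2--6]{Ma}, where matrix
units are built in each of the four families, with subcases depending on the
support and torus weights of $\chi$. We replace those five sections by the
identity
\begin{equation}\label{eq:trace}
 \chi(x)^p\dim M=\tr_M(x)^p-\tr_M\bigl(x^{[p]}\bigr)\qquad(x\in\g)
\end{equation}
for a $u_\chi(\g)$-module $M$. Its right side vanishes when $\g$ is perfect.
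One decomposition of the regular module then produces $C$, so no iterated
Peirce descent is needed either.

The device behind \eqref{eq:trace} is old. It is the usual proof that
$PQ-QP=1$ in $\Mat_n(k)$ forces $p\mid n$, and it is the additive form of
Schur's determinant argument for projective representations. The resulting
divisibility may well be folklore; our observation is that it suffices for
Theorem~\ref{thm:main}. The link between divisibility and matrix factors is
standard and also appears in \cite[Section~10]{Ma}. Parts (i) and (ii) are
general facts about finite-dimensional algebras, used in \cite{Ma} as well,
and we prove them in full.

For Lie algebras of reductive groups, under the standard hypotheses, Premet
proved the much stronger Kac--Weisfeiler divisibility \cite{Premet95} and
described the corresponding matrix decomposition \cite{Premet02}. Shi
\cite{Shi} studies this divisibility for restricted Lie algebras of
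dimension less than $p$, a range that excludes \eqref{eq:families}. Ma
\cite{MaMel} gives matrix decompositions along a slice of characters of the
restricted Melikian algebra. That algebra is simple, so
Theorem~\ref{thm:main} applies at all of its nonzero characters.

We also shorten the proof of a second result of Ma, which refines a lower
bound of Boe, Nakano and Wiesner \cite[\S4.3]{BNW}. It is independent of
Theorem~\ref{thm:main}.

\begin{theorem}[Self-extensions at even height, {\cite[Theorem~15.2]{Ma}}]\label{thm:witt}
Let $p\ge5$ and let $\chi$ be a character of $\w=W(1;\mathbf1)$ of even
height $2\le h\le p-3$. The unique simple $u_\chi(\w)$-module $L$ satisfies
\[
 \dim\Ext^1_{u_\chi(\w)}(L,L)=\min\{p-h-2,h+2\}.
\]
\end{theorem}

No result of \cite{Ma} is assumed. We do not recover the further material of
that paper, such as the explicit matrix units, the larger Contact factors at
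special characters, or the Yoneda algebra in characteristic seven.

Sections~\ref{sec:perfect} and~\ref{sec:corner} produce the symmetric
corner. Sections~\ref{sec:traces} and~\ref{sec:ext} describe its radical and
extensions, and Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}. The background for these sections is the PBW theorem
\cite[Chapter~5]{SF} and the textbook theory of finite-dimensional algebras
\cite{Pierce}, recalled where it is used. Section~\ref{sec:witt} proves
Theorem~\ref{thm:witt}.

\section{Perfect Lie algebras and traces}\label{sec:perfect}

In this section $\g$ is a perfect restricted Lie algebra. Every element of
$\g$ is a sum of brackets, so it has trace zero on every $\g$-module.

\begin{lemma}[Divisibility]\label{lem:div}
If $\chi\ne0$, then $p$ divides the dimension of every $u_\chi(\g)$-module
$M$.
\end{lemma}

\begin{proof}
An operator $T$ with eigenvalues $\lambda_i$ satisfies
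$\tr(T^p)=\sum_i\lambda_i^p=\tr(T)^p$. Taking the trace of
$\chi(x)^p1=x^p-x^{[p]}$ on $M$ thus gives \eqref{eq:trace}. Both $x$ and
$x^{[p]}$ lie in $\g$, so $\chi(x)^p\dim M=0$ in $k$. Choose $x$ with
$\chi(x)\ne0$.
\end{proof}

The same vanishing on the adjoint module gives symmetry. This goes back to
Berkson \cite{Berkson} and Schue \cite{Schue} for $\chi=0$; see
\cite[Proposition~1.2]{FP} for general $\chi$. We include the argument.

\begin{lemma}[Symmetry]\label{lem:sym}
The algebra $A=u_\chi(\g)$ is symmetric for every $\chi$.
\end{lemma}

\begin{proof}
Fix a basis $x_1,\dots,x_n$ of $\g$. By the PBW theorem, the monomials
$x_1^{b_1}\cdots x_n^{b_n}$ with $0\le b_i<p$ form a basis of $A$, and the
degree filtration has $\gr A=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. Let
$\tau(a)$ be the coefficient in $a$ of $w=x_1^{p-1}\cdots x_n^{p-1}$, the
only basis monomial of top degree.

If $x_1^{b_1}\cdots x_n^{b_n}$ is a monomial of highest degree occurring in
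$a\ne0$, then multiplication in $\gr A$ shows that
$\tau(a\,x_1^{p-1-b_1}\cdots x_n^{p-1-b_n})$ is its coefficient. Hence the
pairing $\tau(ab)$ is nondegenerate.

For $x\in\g$, the map $\ad x$ preserves the filtration. The induced
derivation of $\gr A$ multiplies $w$ by $(p-1)\tr_\g(\ad x)=0$. Thus
$\tau(xa)=\tau(ax)$ for all $a\in A$. Since $\g$ generates $A$, the pairing
is symmetric.
\end{proof}

\section{The matrix corner}\label{sec:corner}

For any algebra $C$, the column functor $M\mapsto k^N\otimes M$ is an
equivalence from $C$-modules to $\Mat_N(C)$-modules. This is the only Morita
equivalence that we need.

\begin{proposition}[The largest matrix factor]\label{prop:corner}
Let $A$ be a symmetric algebra, and let $N$ be the largest power of $p$ that
divides the dimensions of all simple $A$-modules. Then $A\cong\Mat_N(C)$,
where $C$ is symmetric and has no unital subalgebra isomorphic to
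$\Mat_p(k)$.
\end{proposition}

\begin{proof}
Write the dimensions of the simple modules as $Nn_\alpha$, and let
$P_\alpha$ be their projective covers. The multiplicity of $P_\alpha$ in the
regular module is the dimension $Nn_\alpha$ of its simple quotient. Hence
$A\cong P^{\oplus N}$ as a module, with
$P=\bigoplus_\alpha P_\alpha^{\oplus n_\alpha}$, and
\[
 A\cong\End_A(A)^{\mathrm{op}}\cong\Mat_N(C),\qquad
 C=\End_A(P)^{\mathrm{op}}.
\]
The simple $C$-modules have dimensions $n_\alpha$, and one of these is prime
to $p$. Every $\Mat_p(k)$-module has dimension divisible by $p$, so
$\Mat_p(k)$ does not embed unitally in $C$.

Identify $C$ with $eAe$, where $e$ is the first diagonal matrix unit. A
symmetrizing functional $\tau$ of $A$ satisfies $\tau(c\cdot eae)=\tau(ca)$
for $c\in eAe$ and $a\in A$. Its restriction to $C$ is therefore again
symmetrizing.
\end{proof}

\section{Central-socle traces}\label{sec:traces}

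In this section and the next, $C$ is any symmetric algebra, and
$\tau,J,S,S_\alpha,z_\alpha,L_\alpha$ have the meanings given in
Theorem~\ref{thm:main}. Put
\[
 R=Z(C)\cap\Soc(C),\qquad B_s(x,y)=\tau(xys)\quad(s\in R).
\]
The space $R$ is the Reynolds ideal of $C$ (see \cite[\S1]{Kuelshammer}).
Its description below by characters is classical.

\begin{proposition}[Recovery of the radical and the factors]\label{prop:traces}
There are linear coordinates $c_\alpha$ on $R$, one for each simple module,
such that
\begin{equation}\label{eq:characters}
 \tau(xs)=\sum_\alpha c_\alpha(s)\tr_{L_\alpha}(x)\qquad(x\in C,\ s\in R).
\end{equation}
For generic $s_0,s_1\in R$, all $c_\alpha(s_0)$ are nonzero and the ratios
$\lambda_\alpha=c_\alpha(s_1)/c_\alpha(s_0)$ are distinct. For any such pair,
\[
 \rad B_{s_0}=J,\qquad
 (\rad B_{s_1-\lambda s_0})/J=
 \begin{cases}
 S_\alpha,&\lambda=\lambda_\alpha,\\
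 0,&\lambda\ne\lambda_\alpha\text{ for all }\alpha.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Every linear form on $C$ equals $\ell_s:x\mapsto\tau(xs)$ for a unique
$s\in C$. We have
\[
 \ell_s(xy-yx)=\tau\bigl(x(ys-sy)\bigr),\qquad \ell_s(J)=\tau(CJs).
\]
So $\ell_s$ is a trace exactly when $s$ is central, and it kills $J$ exactly
when $Js=0$, that is, when $s\in\Soc(C)$. This identifies $R$ with the space
of traces on $S=\prod_\alpha\End_k(L_\alpha)$. The traces on a matrix
algebra are the multiples of the ordinary trace, which proves
\eqref{eq:characters}. The conditions on $(s_0,s_1)$ are open, and they can
be met because $k$ is infinite.

The form $\tr(xy)$ is nondegenerate on $\Mat_n(k)$ for every $n$. By
\eqref{eq:characters}, $\rad B_s$ contains $J$, and
\[
 (\rad B_s)/J=\bigoplus_{c_\alpha(s)=0}S_\alpha .
\]
Take $s=s_0$ and $s=s_1-\lambda s_0$.
\end{proof}

\section{The bar resolution and extensions}\label{sec:ext}

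By Wedderburn's principal theorem, $S$ lifts to a unital subalgebra of $C$,
so that $C=S\oplus J$. Let $J^{\otimes q}$ be the $q$th tensor power over
$S$, with $J^{\otimes0}=S$. The normalized relative bar complex
\cite{Hochschild,Cibils} of $L_\alpha$ has terms
\[
 T_{-1}=L_\alpha,\qquad
 T_q=C\otimes_SJ^{\otimes q}\otimes_SL_\alpha\quad(q\ge0),
\]
and differential
\[
 \partial[a_0|\cdots|a_{q+1}]
 =\sum_{i=0}^q(-1)^i[a_0|\cdots|a_ia_{i+1}|\cdots|a_{q+1}].
\]
Here $a_0\in C$, $a_1,\dots,a_q\in J$ and $a_{q+1}\in L_\alpha$.

\begin{proposition}[Extensions in all degrees]\label{prop:ext}
The complex $T$ is a projective resolution of $L_\alpha$. The groups
$\Ext^q_C(L_\alpha,L_\beta)$ are the cohomology of the complex
$\Hom_{S-S}(J^{\otimes q},L_\beta\otimes L_\alpha^*)$ with differential
\[
 (\delta f)[a_1|\cdots|a_{q+1}]
 =\sum_{i=1}^q(-1)^if[a_1|\cdots|a_ia_{i+1}|\cdots|a_{q+1}].
\]
In degree one this gives \eqref{eq:ext1}.
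\end{proposition}

\begin{proof}
For $q\ge0$ the module $T_q$ is induced from the semisimple algebra $S$, so
it is projective. Let $\pi:C\to J$ be the projection along $S$, which is an
$S$-bimodule map, and put
\[
 \sigma(v)=[1|v]\quad(v\in L_\alpha),\qquad
 \sigma[a_0|\cdots|a_{q+1}]=[1|\pi(a_0)|a_1|\cdots|a_{q+1}].
\]
The tensors with $a_0\in J$ or $a_0=1$ span $T_q$. If $a_0\in J$, the terms
of $\sigma\partial$ cancel all terms of $\partial\sigma$ but the first. If
$a_0=1$, then $\sigma$ vanishes and only the first term of $\sigma\partial$
survives. Hence $\partial\sigma+\sigma\partial=1$, and $T$ is exact.

Adjunction gives
$\Hom_C(T_q,L_\beta)=\Hom_{S-S}(J^{\otimes q},L_\beta\otimes L_\alpha^*)$.
The first and last terms of the induced differential vanish because $J$
kills $L_\beta$ and $L_\alpha$, and the remaining terms are $\delta$. Thus
$\delta=0$ in degree zero, and $(\delta f)[a|b]=-f(ab)$ in degree one. It
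follows that
\begin{align*}
 \Ext^1_C(L_\alpha,L_\beta)
 &\cong\Hom_{S-S}(J/J^2,\ L_\beta\otimes L_\alpha^*)\\
 &=\Hom_{S_\beta-S_\alpha}
 \bigl(z_\beta(J/J^2)z_\alpha,\ L_\beta\otimes L_\alpha^*\bigr).
\end{align*}
The algebra $S_\beta\otimes S_\alpha^{\mathrm{op}}$ is semisimple, so
exchanging the two arguments does not change the dimension of the last
space.
\end{proof}

\section{Reconstruction and transport}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:div} gives $r\ge1$. Put $N=p^r$. Lemma~\ref{lem:sym} and
Proposition~\ref{prop:corner} give $u_\chi(\g)\cong\Mat_N(C)$ with $C$ as
stated. Parts (i) and (ii) are Propositions~\ref{prop:traces}
and~\ref{prop:ext}.

Let $C'\subseteq C$ be the unital subalgebra generated by the matrix entries
of a basis of $\g$. Then $\Mat_N(C')$ contains $\g$, so $C'=C$. In
particular, the action of these entries determines each $L_\alpha$. Finally,
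$\Mat_N(C)$ has radical $\Mat_N(J)$, simple factors $\Mat_N(S_\alpha)$ and
simple modules $k^N\otimes L_\alpha$. The column functor is an equivalence,
so
\[
 \Ext^q_{u_\chi(\g)}(k^N\otimes L_\alpha,\ k^N\otimes L_\beta)
 \cong\Ext^q_C(L_\alpha,L_\beta)\qquad(q\ge0).\qedhere
\]
\end{proof}

\begin{remark}[Necessity of the hypotheses]
At $\chi=0$ the trivial module forces $r=0$. If $\g$ is not perfect, choose
$\lambda\in\g^*$ and $x\in\g$ with $\lambda([\g,\g])=0$ and $\lambda(x)=1$,
and then $c\in k$ with $c^p\ne c\lambda(x^{[p]})$. The one-dimensional
module defined by $c\lambda$ has nonzero $p$-character. Thus $r\ge1$ at
every nonzero character if and only if $\g$ is perfect.
\end{remark}

\section{Self-extensions for the Witt algebra}\label{sec:witt}

Let $p\ge5$. The algebra $\w=W(1;\mathbf1)$ has basis $e_{-1},\dots,e_{p-2}$,
with
\[
 [e_i,e_j]=(j-i)e_{i+j},\qquad e_i^{[p]}=\delta_{i0}e_0,
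\]
where $e_n=0$ for $n$ outside this range. Let $\w_{(j)}$ be the span of the
$e_i$ with $i\ge j$. Fix $\chi$ of even height $2\le h\le p-3$. This means
that $\chi(e_{h-1})\ne0$ and that $\chi$ vanishes on $\n=\w_{(h)}$.

We use the known description of the simple module (Chang \cite{Chang}; see
\cite{FN} and \cite[\S4.3]{BNW}). The restriction of $\chi$ defines a
one-dimensional $u_\chi(\w_{(h/2)})$-module $k_\chi$, and the unique simple
$u_\chi(\w)$-module is
\[
 L=u_\chi(\w)\otimes_{u_\chi(\w_{(0)})}V,\qquad
 V=u_\chi(\w_{(0)})\otimes_{u_\chi(\w_{(h/2)})}k_\chi .
\]
The module $V$ has dimension $D=p^{h/2}$, and it is simple because $L$ is.
The ideal $\n$ of $\w_{(0)}$ kills the generator of $V$, so $\n V=0$. Put
$X=e_h$.

The next two lemmas, and the normalization $d(X)=0$ below, follow
\cite[\S15.2]{Ma}; the reduction to $\n$ comes from \cite[\S4.3]{BNW}. Ma
then computes the cocycles separately in five ranges of $(p,h)$.
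Lemma~\ref{lem:estimate} removes that division.

\begin{lemma}[Reduction to $\n$]\label{lem:shapiro}
One has $\dim\Ext^1_{u_0(\n)}(k,L)=D\dim\Ext^1_{u_\chi(\w)}(L,L)$.
\end{lemma}

\begin{proof}
The algebra $u_\chi(\w_{(0)}/\n)=u_\chi(\w_{(0)})\otimes_{u_0(\n)}k$ has
dimension $p^h=D^2$, and it maps onto $\End_k(V)$ because $V$ is simple. As
a module it is therefore $V^{\oplus D}$. Hence
$u_\chi(\w)\otimes_{u_0(\n)}k\cong L^{\oplus D}$. Since $u_\chi(\w)$ is free
over $u_0(\n)$, Shapiro's lemma applies.
\end{proof}

\begin{lemma}[Jordan blocks]\label{lem:jordan}
The operator $X$ has $D$ Jordan blocks on $L$, all nilpotent of size $p$.
For $h\le i\le p-2$, the element $e_i$ kills $\ker X^{i-h+1}$.
\end{lemma}

\begin{proof}
Put $F_a=\bigoplus_{0\le b\le a}e_{-1}^bV$, so that $F_{-1}=0$ and
$F_{p-1}=L$. Each bracket with $e_{-1}$ lowers the index of $e_i$ by one,
and $\n V=0$. Moving $e_i$ to the right through $e_{-1}^a$ thus gives
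$e_iF_{i-h}=0$ and
\[
 Xe_{-1}^av\equiv-a(h+1)\,e_{-1}^{a-1}e_{h-1}v\pmod{F_{a-2}}
 \qquad(1\le a<p,\ v\in V).
\]
Here $a(h+1)\ne0$ in $k$, and $e_{h-1}$ is invertible on $V$ because
$e_{h-1}^p=\chi(e_{h-1})^p\ne0$. So $X$ kills $F_0$ and maps $F_a/F_{a-1}$
bijectively onto $F_{a-1}/F_{a-2}$. Therefore $\ker X^{a+1}=F_a$ for
$0\le a<p$, and both assertions follow.
\end{proof}

Regard $\w_{(h+1)}$ as a $k[X]$-module through $\ad X$.

\begin{lemma}[The degree estimate]\label{lem:estimate}
Let $d:\w_{(h+1)}\to L$ be $k[X]$-linear and let $h<i,j\le p-2$. If
$d(e_n)=0$ for all $n>i+j$, then $e_id(e_j)=0$.
\end{lemma}

\begin{proof}
The vector $X^{i-h+1}d(e_j)$ is a multiple of $d(e_n)$, where
\[
 n=j+h(i-h+1)=i+j+(h-1)(i-h)>i+j .
\]
It is therefore zero. Apply Lemma~\ref{lem:jordan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
An extension of $k$ by $L$ over $u_0(\n)$ is given by an action
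$x(v,c)=(xv+c\,d(x),0)$ on $L\oplus k$, where the linear map $d:\n\to L$
satisfies
\begin{equation}\label{eq:cocycle}
 (j-i)d(e_{i+j})=e_id(e_j)-e_jd(e_i),\qquad e_j^{p-1}d(e_j)=0
 \qquad(h\le i,j\le p-2).
\end{equation}
The group $\Ext^1_{u_0(\n)}(k,L)$ consists of these cocycles modulo the
coboundaries $x\mapsto xv$.

By Lemma~\ref{lem:jordan}, $X^{p-1}d(X)=0$ implies $d(X)\in XL$. Each class
therefore contains a cocycle with $d(X)=0$. This cocycle is unique, because
$Xv=0$ implies $\n v=0$. When $d(X)=0$, the equations \eqref{eq:cocycle} in
which an index equals $h$ say exactly that $d$ is $k[X]$-linear on
$\w_{(h+1)}$. We claim that, for such a map $d$, the other equations hold if
and only if $d$ kills $\w_{(2h+3)}$.

Suppose that they hold, and that the largest $n$ with $d(e_n)\ne0$ is at
least $2h+3$. Put $i=h+1$ and $j=n-i$, so that $0<j-i<p$.
Lemma~\ref{lem:estimate} gives $e_id(e_j)=e_jd(e_i)=0$. Then
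\eqref{eq:cocycle} gives $d(e_n)=0$, a contradiction.

Conversely, suppose that $d$ kills $\w_{(2h+3)}$. For $i,j>h$ we have
$i+j\ge2h+2$, so $e_id(e_j)=0$ by Lemma~\ref{lem:estimate}. Also
$(j-i)d(e_{i+j})=0$, since either $i=j$ or $i+j\ge2h+3$. Thus
\eqref{eq:cocycle} holds, and the claim is proved. Consequently
\[
 \Ext^1_{u_0(\n)}(k,L)\cong
 \Hom_{k[X]}\bigl(\w_{(h+1)}/\w_{(2h+3)},\ L\bigr).
\]

Since $(\ad X)^p=0$, the quotient $\w_{(h+1)}/\w_{(2h+3)}$ is a sum of
modules $k[X]/(X^a)$ with $a\le p$. By Lemma~\ref{lem:jordan}, each summand
contributes $\dim\ker X^a=aD$ to the dimension of the right side.
Lemma~\ref{lem:shapiro} now gives
\[
 \dim\Ext^1_{u_\chi(\w)}(L,L)=\dim\w_{(h+1)}/\w_{(2h+3)}
 =\min\{p-h-2,h+2\}.\qedhere
\]
\end{proof}

\end{document}
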